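\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\divg}{\operatorname{div}_g}
\newcommand{\dd}{\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\bg}{\bar\gamma}
\newcommand{\bd}{\bar\delta}
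\newcommand{\br}{\bar\rho}
\title[Einstein contact metrics with integrable CR structure: a short proof]
{A short proof that compact Einstein contact metrics with integrable CR structure are Sasakian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cappelletti-Montano recently showed that, in dimension at least $5$, a compact
Einstein contact metric manifold is Sasakian as soon as its CR structure is
integrable. We give a short proof. It rests on one divergence inequality,
attached to the lowest eigenvalue of the square of the pseudo-Hermitian
torsion, and it treats all ranks of the torsion at once.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A contact metric structure $(\phi,\xi,\eta,g)$ is Sasakian exactly when two
conditions hold: the tensor $h=\frac12\mathcal L_\xi\phi$ vanishes, and the
almost CR structure of $\HH=\ker\eta$ is integrable. For compact Einstein
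metrics the first condition implies the second. This is due to Boyer and
Galicki \cite{BG}, and was proved again by Apostolov, Dr\u{a}ghici and
Moroianu \cite{ADM}. The converse is the main theorem of a recent paper of
Cappelletti-Montano \cite{CM}, and our purpose is to give a simpler proof of it.

\begin{theorem}[\cite{CM}]\label{thm:main}
A compact contact metric manifold $(M^{2n+1},\phi,\xi,\eta,g)$, $n\ge2$, whose
metric is Einstein and whose CR structure is integrable, is Sasakian.
\end{theorem}

Our convention is $\dd\eta(X,Y)=2g(X,\phi Y)$, and $D$ denotes the
Tanaka--Webster connection. We deduce Theorem~\ref{thm:main} from the
following local statement.

\begin{theorem}\label{thm:div}
Let $M^{2n+1}$ be a contact metric manifold, compact or not, with integrable
CR structure and $\Ric_g=\lambda g$. Then $h$ has constant eigenvalues. If $q$
is the lowest eigenvalue of $h^2|_{\HH}$, and $v_1,\dots,v_{2m}$ is a local
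$g$-orthonormal frame of its eigenbundle in $\HH$, then the global vector field
$\VV=\frac1{2m}\sum_j(D_{v_j}h^2)v_j$ satisfies
\begin{equation}\label{eq:div}
 \divg\VV\le(\lambda+2)\,q-n\norm h^2 .
\end{equation}
\end{theorem}

Since $\lambda=2n-\norm h^2$ and $2nq\le\norm h^2$, for $n\ge2$ the right-hand
side of \eqref{eq:div} is a negative constant unless $h=0$. The divergence
theorem then gives Theorem~\ref{thm:main}.

The constancy of the eigenvalues is \cite[Theorem~1.2]{CM}. In
Section~\ref{sec:spectrum} we reprove it by the method of that paper,
shortened by the use of a complex frame which diagonalizes the torsion. The
idea of concluding with a vector field of negative divergence also comes from
\cite{CM}. The new part is Section~\ref{sec:vanishing}. In \cite{CM}, maximal
rank of $h$ is excluded by computing the curvature of a $1$-form built from
the inverse of the torsion. Intermediate ranks are excluded by a longer
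argument, based on differential equations for the second fundamental form of
the splitting of $\HH$ into the image and the kernel of $h$. We replace both
arguments by a single Bochner-type identity (Lemma~\ref{lem:bochner}), obtained
by commuting two derivatives on the torsion and on its square. Its gradient
terms have a sign in the directions of the lowest eigenvalue, whether or not
that eigenvalue is zero. No result of \cite{CM} is assumed.

Neither compactness nor the condition $n\ge2$ can be removed from
Theorem~\ref{thm:main}; see \cite{CM} and Section~\ref{sec:remarks}, where we
also extend the theorem to $\eta$-Einstein metrics. Manifolds are smooth and
connected, and have no boundary.

\section{Preliminaries}\label{sec:prelim}

Let $(M^{2n+1},\phi,\xi,\eta,g)$ be a contact metric manifold with integrable
CR structure and Levi-Civita connection $\nabla$. Recall from
\cite{Blair,Tanno} that $\nabla\xi=-\phi-\phi h$, and that such a manifold is
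Sasakian if and only if $h=0$. To match the usual conventions of CR geometry,
put
\[
 J=-\phi,\qquad \theta=2\eta,\qquad T=\tfrac12\xi,\qquad
 \ip\cdot\cdot=4g,\qquad A=\tfrac12Jh .
\]
Then $\ip\cdot\cdot=\dd\theta(\cdot,J\cdot)+\theta\otimes\theta$ is the Webster
metric of $\theta$, and $A$ is the pseudo-Hermitian torsion. It is symmetric,
it anticommutes with $J$, and $h^2=4A^2$.

We use the following standard facts, for which see \cite{Webster},
\cite[Section~2]{Lee} and \cite[Chapter~1]{DT}; our normalization is that of
\cite[Section~2]{LW}. The connection $D$ preserves $J$, $\theta$, $T$ and the
metric. For $X,Y\in\HH$ its torsion is $\Tor(X,Y)=\ip{JX}YT$ and
$\Tor(T,X)=AX$. With $B=A+\frac12J$, for all vector fields $X,Y$,
\begin{equation}\label{eq:connections}
 \nabla_XY=D_XY+\theta(Y)BX+\tfrac12\theta(X)JY-\ip{BX}YT .
\end{equation}
In particular $\divg X=\tr DX$ for every horizontal vector field $X$.

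Let $Z_1,\dots,Z_n$ be a local unitary frame of the $i$-eigenbundle
$\HH^{1,0}$ of $J$, let $Z_{\ba}=\overline{Z_\alpha}$ and $Z_0=T$, and extend
the metric bilinearly. Indices after a comma denote $D$-derivatives, taken
from left to right. Conjugation bars all Greek indices, and all sums are
written explicitly. Put
\[
 A_{\alpha\beta}=\ip{AZ_\alpha}{Z_\beta},\qquad
 R_{\alpha\bb\gamma\bd}=\ip{R^D(Z_\gamma,Z_{\bd})Z_\alpha}{Z_{\bb}},\qquad
 R_{\alpha\bb}=\sum_\rho R_{\rho\br\alpha\bb}.
\]
The tensor $R_{\alpha\bb\gamma\bd}$ is symmetric in $\alpha,\gamma$ and in
$\beta,\delta$, and
\begin{gather}
 R^D(Z_\gamma,Z_\beta)Z_\alpha
   =i(A_{\alpha\beta}Z_\gamma-A_{\alpha\gamma}Z_\beta),\label{eq:R20}\\
 A_{\alpha\beta,\gamma}=A_{\alpha\gamma,\beta}.\label{eq:codazzi}
\end{gather}
The derivatives of a $(1,0)$-form $\psi$ commute according to the rules
\begin{align}
 \psi_{\alpha,\beta\bg}-\psi_{\alpha,\bg\beta}
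  &=i\delta_{\beta\gamma}\psi_{\alpha,0}
    +\sum_\rho R_{\alpha\br\beta\bg}\psi_\rho,\label{eq:c1}\\
 \psi_{\alpha,\beta0}-\psi_{\alpha,0\beta}
  &=-\sum_\rho A_{\beta\rho}\psi_{\alpha,\br}
    +\sum_\rho A_{\alpha\beta,\br}\psi_\rho,\label{eq:c2}\\
 \psi_{\alpha,\bb0}-\psi_{\alpha,0\bb}
  &=-\sum_\rho A_{\bb\br}\psi_{\alpha,\rho}
    -\sum_\rho A_{\bb\br,\alpha}\psi_\rho.\label{eq:c3}
\end{align}
For a tensor, the last term of each rule occurs once for every unbarred index.
In \eqref{eq:c1} a barred index $\ba$ contributes
$-\sum_\rho R_{\rho\ba\beta\bg}\psi_{\br}$.

We write $H_{\alpha\bb}=\sum_\rho A_{\alpha\rho}A_{\br\bb}$ for the Hermitian
matrix of $A^2$ on $\HH^{1,0}$, and $|A|^2=\tr H=\frac18\norm h^2$. The next
lemma is a direct consequence of the known formulas for the Ricci tensor of a
Webster metric (see \cite{DT} and the appendix of \cite{Wang}, and compare
\cite[Lemma~2.3]{CM}). We include the computation.

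\begin{lemma}\label{lem:einstein}
If $\Ric_g=\lambda g$, then $\norm h^2=2n-\lambda$. In particular $|A|^2$ is
constant. Moreover, with $c=\frac14(\lambda+2)$,
\begin{equation}\label{eq:einstein}
 A_{\alpha\beta,0}=inA_{\alpha\beta},\qquad H_{\alpha\bb,0}=0,\qquad
 \sum_\beta A_{\alpha\beta,\bb}=0,\qquad R_{\alpha\bb}=c\,\delta_{\alpha\beta}.
\end{equation}
\end{lemma}

\begin{proof}
The difference $C=\nabla-D$ is given by \eqref{eq:connections}, and
\[
 R^\nabla(X,Y)=R^D(X,Y)+(D_XC)_Y-(D_YC)_X+[C_X,C_Y]+C_{\Tor(X,Y)}.
\]
For horizontal $X,Y,W$ this yields
\begin{align*}
 R^\nabla(X,Y)W&\equiv R^D(X,Y)W-\ip{BY}WBX+\ip{BX}WBY
                 +\tfrac12\ip{JX}YJW \pmod T,\\
 R^\nabla(X,Y)T&=(D_XA)Y-(D_YA)X,\\
 R^\nabla(X,T)T&=\tfrac14X-A^2X-JAX-(D_TA)X.
\end{align*}
Take traces, using $\tr B=0$ and $B^2=A^2-\frac14$ on $\HH$. By
\eqref{eq:R20}, the term $R^D$ contributes $i(n-1)A_{\alpha\beta}$ to
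$\Ric_g(Z_\alpha,Z_\beta)$. We obtain
\begin{align*}
 \Ric_g(Z_\alpha,Z_\beta)&=inA_{\alpha\beta}-A_{\alpha\beta,0},&
 \Ric_g(Z_\alpha,Z_{\bb})&=R_{\alpha\bb}-\tfrac12\delta_{\alpha\beta},\\
 \Ric_g(Z_\alpha,T)&=\textstyle\sum_\beta A_{\alpha\beta,\bb},&
 \Ric_g(T,T)&=\tfrac n2-2|A|^2.
\end{align*}
Now compare with $\Ric_g=\frac\lambda4\ip\cdot\cdot$. The second equation in
\eqref{eq:einstein} follows from the first.
\end{proof}

\section{The spectrum of the pseudo-Hermitian torsion}\label{sec:spectrum}

In this section and the next we assume $\Ric_g=\lambda g$. Since $A$ is
symmetric and anticommutes with $J$, at any given point the unitary frame can
be chosen so that
\[
 A_{\alpha\beta}=a_\alpha\delta_{\alpha\beta},\qquad a_\alpha\ge0 .
\]
We call such a frame \emph{adapted}. Tensors are always differentiated first,
and only then evaluated at the point in an adapted frame. For instance,
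$H_{\alpha\bb}=a_\alpha^2\delta_{\alpha\beta}$ and
\begin{equation}\label{eq:dH}
 H_{\alpha\bb,\gamma}=a_\beta A_{\alpha\beta,\gamma}+a_\alpha A_{\ba\bb,\gamma}.
\end{equation}
The two results below correspond to Lemmas~3.2--3.3 and Proposition~3.4 of
\cite{CM}. As there, the idea is to differentiate \eqref{eq:codazzi} twice
along the Reeb field.

\begin{lemma}\label{lem:key}
In an adapted frame, $H_{\alpha\bb,\gamma}=0$ whenever $a_\beta\ne a_\gamma$.
\end{lemma}

\begin{proof}
Let $S_{\alpha\beta\gamma}=\sum_\rho A_{\alpha\beta,\br}A_{\rho\gamma}$. By
\eqref{eq:c2} and \eqref{eq:einstein},
\[
 A_{\alpha\beta,\gamma0}=inA_{\alpha\beta,\gamma}+S_{\beta\gamma\alpha}
   +(S_{\alpha\gamma\beta}-S_{\alpha\beta\gamma}).
\]
The bracket is skew in $\beta,\gamma$, while the other terms are symmetric in
$\beta,\gamma$ by \eqref{eq:codazzi}. Hence
$S_{\alpha\beta\gamma}=S_{\alpha\gamma\beta}$ on $M$. In an adapted frame the
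conjugate of this identity reads
\begin{equation}\label{eq:S}
 a_\gamma A_{\ba\bb,\gamma}=a_\beta A_{\ba\bg,\beta}.
\end{equation}
Next, \eqref{eq:c3} and \eqref{eq:einstein} give
\[
 S_{\alpha\beta\gamma,0}=2inS_{\alpha\beta\gamma}
  -a_\gamma^2A_{\alpha\beta,\gamma}
  -a_\beta a_\gamma A_{\bb\bg,\alpha}
  -a_\alpha a_\gamma A_{\ba\bg,\beta}.
\]
The part skew in $\beta,\gamma$ must vanish, so
\[
 (a_\gamma^2-a_\beta^2)A_{\alpha\beta,\gamma}
 +a_\alpha\bigl(a_\gamma A_{\ba\bg,\beta}-a_\beta A_{\ba\bb,\gamma}\bigr)=0 .
\]
Multiplying by $a_\beta$ and using \eqref{eq:S} and \eqref{eq:dH}, we get
$(a_\gamma^2-a_\beta^2)H_{\alpha\bb,\gamma}=0$.
\end{proof}

\begin{proposition}\label{prop:spectrum}
The characteristic polynomial of $H$ is constant on $M$.
\end{proposition}

\begin{proof}
For $\ell\ge2$, Lemma~\ref{lem:key} and the constancy of $\tr H$ give
\[
 Z_\gamma(\tr H^\ell)=\ell\sum_\beta a_\beta^{2\ell-2}H_{\beta\bb,\gamma}
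   =\ell\,a_\gamma^{2\ell-2}\,Z_\gamma(\tr H)=0 .
\]
The function $\tr H^\ell$ is real, and $T(\tr H^\ell)=0$ by
\eqref{eq:einstein}. So the traces of all powers of $H$ are constant.
\end{proof}

\section{A divergence formula and the vanishing of the torsion}\label{sec:vanishing}

Write $|D_\gamma A|^2=\sum_{\alpha,\beta}|A_{\alpha\beta,\gamma}|^2$ and
$|D_{\bg}A|^2=\sum_{\alpha,\beta}|A_{\alpha\beta,\bg}|^2$. The point of the
following identity is that the full curvature tensor does not appear in it.

\begin{lemma}\label{lem:bochner}
In an adapted frame, for each $\gamma$,
\begin{equation}\label{eq:bochner}
 2\re\sum_\beta H_{\gamma\bb,\bg\beta}
   =|D_\gamma A|^2-|D_{\bg}A|^2+2c\,a_\gamma^2-n|A|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
 x=\sum_{\alpha,\beta}A_{\alpha\beta,\gamma\bg}A_{\ba\bb},\qquad
 y=\sum_{\alpha,\beta}A_{\alpha\beta,\bg\gamma}A_{\ba\bb},\qquad
 K=\sum_\beta a_\beta^2R_{\beta\bb\gamma\bg}\in\mathbb R .
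\]
Applying \eqref{eq:c1} to $A$, and differentiating the constant $|A|^2$ twice,
we find respectively
\[
 x-y=2K-n|A|^2,\qquad x+\bar y=-|D_\gamma A|^2-|D_{\bg}A|^2 .
\]
Therefore
\begin{equation}\label{eq:x}
 2\re x=2K-n|A|^2-|D_\gamma A|^2-|D_{\bg}A|^2 .
\end{equation}
Since $A$ is divergence-free and satisfies \eqref{eq:codazzi}, we have
$\sum_\beta H_{\gamma\bb,\beta}
=\sum_{\alpha,\beta}A_{\alpha\beta,\gamma}A_{\ba\bb}$ on $M$. Differentiating,
\[
 \sum_\beta H_{\gamma\bb,\beta\bg}=x+|D_\gamma A|^2 .
\]
Finally, \eqref{eq:c1} applied to $H$, together with \eqref{eq:einstein}, gives
\[
 \sum_\beta\bigl(H_{\gamma\bb,\beta\bg}-H_{\gamma\bb,\bg\beta}\bigr)
 =\sum_{\beta,\rho}\bigl(R_{\gamma\br\beta\bg}H_{\rho\bb}
     -R_{\rho\bb\beta\bg}H_{\gamma\br}\bigr)=K-c\,a_\gamma^2 .
\]
Thus $\sum_\beta H_{\gamma\bb,\bg\beta}=x+|D_\gamma A|^2-K+c\,a_\gamma^2$.
Substituting \eqref{eq:x} cancels $K$ and gives \eqref{eq:bochner}.
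\end{proof}

Let $a=\min_\alpha a_\alpha$, so that $q=4a^2$. By
Proposition~\ref{prop:spectrum}, $a$ is constant and the orthogonal projection
$\Pi=(\Pi_{\alpha\bb})$ onto $\ker(H-a^2)$ is a polynomial in $H$ with constant
coefficients. Hence $\Pi$ is smooth, of constant rank $m\ge1$. In an adapted
frame it is the projection onto the span of the $Z_\alpha$ with
$\alpha\in I=\{\alpha:a_\alpha=a\}$.

\begin{lemma}\label{lem:sign}
If $\gamma\in I$, then $|D_\gamma A|^2\le|D_{\bg}A|^2$.
\end{lemma}

\begin{proof}
We show that $|A_{\alpha\beta,\gamma}|\le|A_{\alpha\beta,\bg}|$ for all
$\alpha,\beta$. By symmetry we may suppose $a_\alpha\le a_\beta$. Then
$H_{\alpha\bb,\gamma}=0$. Indeed, if $a_\beta>a$ this is Lemma~\ref{lem:key};
otherwise $\alpha,\beta\in I$, and it follows by differentiating
$(H-a^2)\Pi=0$. By \eqref{eq:dH},
\[
 a_\beta|A_{\alpha\beta,\gamma}|=a_\alpha|A_{\alpha\beta,\bg}|,
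\]
which proves the claim if $a_\beta>0$. If $a_\beta=0$, then $a=0$ and
$\alpha,\beta\in I$. In this case
$\sum_\rho\Pi_{\alpha\br}A_{\rho\beta}=0$ on $M$, and differentiating gives
$A_{\alpha\beta,\gamma}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
The eigenvalues of $h|_{\HH}$ are the numbers $\pm2a_\alpha$, which are
constant by Proposition~\ref{prop:spectrum}. Define a global section of
$\HH^{1,0}$ by
\[
 V=\sum_\beta V_{\bb}Z_\beta,\qquad
 V_{\bb}=\sum_{\gamma,\delta}\Pi_{\delta\bg}H_{\gamma\bb,\bd}.
\]
In an adapted frame $V=\sum_{\gamma\in I}(D_{Z_{\bg}}A^2)Z_\gamma$. Since
$h^2=4A^2$ and $\ip\cdot\cdot=4g$, it follows that $\VV=\frac8m(V+\overline V)$.
Now
\[
 \sum_\beta V_{\bb,\beta}
 =\sum_{\gamma\in I}\sum_\beta H_{\gamma\bb,\bg\beta}
  +\sum_{\beta,\gamma,\delta}\Pi_{\delta\bg,\beta}H_{\gamma\bb,\bd},
\]
and every term of the last sum is zero. Indeed, if $a_\gamma\ne a_\delta$, then
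$H_{\gamma\bb,\bd}=\overline{H_{\beta\bg,\delta}}=0$ by Lemma~\ref{lem:key}. If
$a_\gamma=a_\delta$, then differentiating $\Pi^2=\Pi$ gives
$\Pi_{\delta\bg,\beta}=0$. By Lemmas~\ref{lem:bochner} and~\ref{lem:sign},
\[
 \divg\VV=\frac8m\cdot2\re\sum_\beta V_{\bb,\beta}
  \le8\bigl(2c\,a^2-n|A|^2\bigr)=(\lambda+2)\,q-n\norm h^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Integrate \eqref{eq:div} over $M$. Since $\lambda\le2n$ and
$0\le2nq\le\norm h^2$, we obtain
\[
 n\norm h^2\le(\lambda+2)\,q\le\frac{n+1}{n}\norm h^2 .
\]
For $n\ge2$ we have $n^2>n+1$. Hence $h=0$, and the structure is Sasakian.
\end{proof}

\section{Final remarks}\label{sec:remarks}

Suppose only that $\Ric_g=\lambda g+\nu\,\eta\otimes\eta$, with $\lambda$ and
$\nu$ constant. Then Lemma~\ref{lem:einstein} holds with the single change
$\norm h^2=2n-\lambda-\nu$. The proof of Theorem~\ref{thm:div} uses the
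constancy of $\norm h$ but not its value, so \eqref{eq:div} remains true.

\begin{corollary}\label{cor:eta}
Let $M^{2n+1}$ be a compact contact metric manifold with integrable CR
structure and $\Ric_g=\lambda g+\nu\,\eta\otimes\eta$, where $\lambda,\nu$ are
constants. If $\lambda<2n^2-2$, then $M$ is Sasakian.
\end{corollary}

\begin{proof}
Integrating \eqref{eq:div} gives $2n^2q\le n\norm h^2\le(\lambda+2)\,q$. Since
$\lambda+2<2n^2$, this forces $q=0$, and then $h=0$.
\end{proof}

\begin{remark}
The bound in Corollary~\ref{cor:eta} is sharp for $n\ge3$. By \cite{BKP}, the
unit tangent bundle of the $(n+1)$-sphere of curvature $n-1$ is a non-Sasakian
$(\kappa,\mu)$-space with $\mu=2-2n$. Its CR structure is integrable, and the
formula for the Ricci operator in \cite[Remark~3.2]{BKP} shows that it is
$\eta$-Einstein with $\lambda=2n^2-2$.
\end{remark}

\begin{remark}
The examples in \cite{CM} show where the hypotheses of Theorem~\ref{thm:main}
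enter. The non-Sasakian Einstein structures on $\mathbb R^{2n+1}$ constructed
there have $q=0$ and $\norm h^2=2$. They satisfy $\divg\VV\le-2n$, which is no
contradiction on a noncompact manifold. The flat $3$-torus has $n=1$,
$\lambda=0$, $q=1$ and $\norm h^2=2$, so the right-hand side of \eqref{eq:div}
is zero.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADM}
V.~Apostolov, T.~Dr\u{a}ghici and A.~Moroianu,
\emph{The odd-dimensional Goldberg conjecture},
Math. Nachr. \textbf{279} (2006), 948--952.

\bibitem{Blair}
D.~E. Blair,
\emph{Riemannian Geometry of Contact and Symplectic Manifolds}, 2nd ed.,
Progr. Math. 203, Birkh\"auser, Boston, 2010.

\bibitem{BKP}
D.~E. Blair, T.~Koufogiorgos and B.~J. Papantoniou,
\emph{Contact metric manifolds satisfying a nullity condition},
Israel J. Math. \textbf{91} (1995), 189--214.

\bibitem{BG}
C.~P. Boyer and K.~Galicki,
\emph{Einstein manifolds and contact geometry},
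Proc. Amer. Math. Soc. \textbf{129} (2001), 2419--2430.

\bibitem{CM}
B.~Cappelletti-Montano,
\emph{Einstein contact metrics with integrable CR structure},
arXiv:2611.18263 (2026).

\bibitem{DT}
S.~Dragomir and G.~Tomassini,
\emph{Differential Geometry and Analysis on CR Manifolds},
Progr. Math. 246, Birkh\"auser, Boston, 2006.

\bibitem{Lee}
J.~M. Lee,
\emph{Pseudo-Einstein structures on CR manifolds},
Amer. J. Math. \textbf{110} (1988), 157--178.

\bibitem{LW}
S.-Y. Li and X.~Wang,
\emph{An Obata-type theorem in CR geometry},
J. Differential Geom. \textbf{95} (2013), 483--502; arXiv:1207.4033.

\bibitem{Tanno}
S.~Tanno,
\emph{Variational problems on contact Riemannian manifolds},
Trans. Amer. Math. Soc. \textbf{314} (1989), 349--379.

\bibitem{Wang}
X.~Wang,
\emph{On a remarkable formula of Jerison and Lee in CR geometry},
Math. Res. Lett. \textbf{22} (2015), 279--299; arXiv:1308.5182.

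\bibitem{Webster}
S.~M. Webster,
\emph{Pseudo-Hermitian structures on a real hypersurface},
J. Differential Geom. \textbf{13} (1978), 25--41.

\end{thebibliography}

\end{document}
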